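\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short construction for the Boussinesq equation]
{A short construction of H\"older continuous weak solutions of the
2d Boussinesq equation with diffusive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Luo, Tao and Zhang on the 2d Boussinesq
equation with diffusive temperature, and we reach its endpoint exponents. Given a
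smooth positive $e(t)$ and a smooth mean-zero initial temperature $\theta^0(x_2)$, we
construct a periodic weak solution with $v\in C^{\frac1{10}}_{t,x}$,
$p\in C^{\frac15}_{t,x}$, $\theta\in C_t^{1,\frac1{20}}C_x^{2,\frac1{10}}$ and
\[
\int_{\T}|v(t,x)|^2dx=e(t),\qquad 0\le t\le 1 .
\]
The iteration adds localized plane waves of constant amplitude and speed, and it
tracks only one derivative of the velocity and the stress. It uses no mollification,
no flow maps and no stationary phase estimates. The kinetic energy is fixed by an
exact identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Boussinesq system with thermal diffusion and without viscosity,
\begin{equation}\label{e:B}
\begin{cases}
\partial_tv+\dv(v\otimes v)+\nabla p=\theta e_2,\\
\dv v=0,\\
\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0,
\end{cases}
\qquad\text{in }[0,1]\times\T,
\end{equation}
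where $\T=\R^2/(2\pi\Z)^2$ and $e_2=(0,1)$. It describes a fluid with velocity $v$
and pressure $p$, driven by the buoyancy of its temperature $\theta$; see \cite{Ma}.
Smooth solutions exist for all time \cite{Chae}. By a weak solution we mean here a
continuous triple $(v,p,\theta)$, with $\theta\in L^2(0,1;H^1(\T))$, that satisfies
\eqref{e:B} in the sense of distributions.

For $\theta=0$ one recovers the Euler equation, whose weak solutions conserve energy
above the H\"older exponent $\frac13$ \cite{CET}. De Lellis and Sz\'ekelyhidi used
convex integration to construct non-conservative solutions which are bounded
\cite{DS09,DS10}, continuous \cite{DS13}, and H\"older continuous with any exponent
below $\frac1{10}$ \cite{DS14}. The continuous scheme was carried to two dimensions in
\cite{CDS,Cho}. The threshold was raised to $\frac15$ in \cite{Is1,BDIS}, and to
$\frac13$ by Isett \cite{Is2} in three dimensions and by Giri and Radu \cite{GR} in
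two. For the Boussinesq system without diffusion we refer to \cite{TZ1,TZ2}, and to
\cite{MNY,Ko} for exponents up to $\frac13$.

For \eqref{e:B}, Luo, Tao and Zhang \cite{LTZ} constructed solutions with prescribed
kinetic energy and any exponent below $\frac1{10}$. Following \cite{BDIS}, they
mollify the approximate solution, transport the phases along its flow, and invert the
divergence by a nonlocal operator, which is estimated by stationary phase. These tools
are also present in the streamlined $C^{0+}$ construction for the Euler equation in
\cite{BV}. The temperature is controlled in \cite{LTZ} by Sobolev estimates of
arbitrarily high order. Our purpose is to prove their theorem without any of these
steps, in the following slightly stronger form.

\begin{theorem}\label{t:main}
Let $e:[0,1]\to(0,\infty)$ be smooth, and let $\theta^0=\theta^0(x_2)$ be smooth and
periodic with mean zero. Then \eqref{e:B} has a weak solution with
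$\theta(0,\cdot)=\theta^0$ and
\[
v\in C^{\frac1{10}}([0,1]\times\T),\qquad p\in C^{\frac15}([0,1]\times\T),\qquad
\theta\in C_t^{1,\frac1{20}}C_x^{2,\frac1{10}},
\]
such that for all $t\in[0,1]$
\begin{gather}
\int_{\T}|v(t,x)|^2dx=e(t),\label{e:kinetic}\\
\frac12\|\theta(t,\cdot)\|_{L^2}^2+\int_0^t\|\nabla\theta(s,\cdot)\|_{L^2}^2ds
=\frac12\|\theta^0\|_{L^2}^2.\label{e:thermal}
\end{gather}
\end{theorem}

As in \cite{LTZ}, $C_t^{1,\alpha/2}C_x^{2,\alpha}$ stands for the parabolic H\"older
space $C^{1+\alpha/2,\,2+\alpha}([0,1]\times\T)$ of Schauder theory.

\begin{remark}
Theorem 1.1 of \cite{LTZ} is this statement for
$\theta^0\in\mathrm{span}\{\sin x_2,\cos x_2\}$, with the exponents
$\frac1{10},\frac15,\frac1{20}$ lowered to
$\frac1{10}-\varepsilon,\frac15-\varepsilon,\frac1{20}-\frac\varepsilon2$.
Theorem \ref{t:main} gives it with a single solution for all
$\varepsilon\in(0,\frac1{10})$. The only result we quote is the classical Schauder
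theorem for linear parabolic equations, stated in Appendix \ref{s:app}.
\end{remark}

Three observations make the proof short.
\begin{enumerate}
\item At the exponent $\frac1{10}$ one can afford to freeze both the velocity and the
stress on each cube of a space-time grid. Every wave is then a cutoff times an exact
plane wave. No derivative of the previous iterate enters its definition, so there is
no loss of derivatives.
\item For such waves, the transport term and all quadratic interactions are balanced
by explicit differential operators applied to explicit potentials. The errors are
estimated by the Leibniz rule. The added stresses have traces of mean zero, so the
energy requires no estimate.
\item In the uniform norm, the temperature depends in a Lipschitz way on the
\emph{stream function}. The stream function of a fast oscillation is very small.
\end{enumerate}

Many ingredients are borrowed. The iteration on the Reynolds stress, the eight
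families of waves with a common wave number, the locally constant phase speeds, and
the rate $\delta\mapsto\delta^{3/2}$ come from \cite{DS13,DS14}, which is the closest
scheme to ours. There the partition of unity is in velocity space, and the amplitudes
are not frozen. The planar stationary flows are those of \cite{CDS,Cho}. Freezing
coefficients and localizing plane waves through potentials is the method of the
$L^\infty$ theory \cite{DS09,DS10}. Spatially localized waves appear in H\"older
schemes in \cite{Is1,IO}, where a divergence equation is still solved for the errors.
Keeping $\int(|v|^2+\tr R)\,dx$ fixed is taken from \cite{DaS}. From \cite{LTZ} we
take the starting shear flow and the idea of solving the temperature equation exactly
at each step. What we add is the combination (1)--(3).

\section{Proof of the main result and plan of the paper}

Fix $e$ and $\theta^0$ as in Theorem \ref{t:main}. We write $k^\perp=(-k_2,k_1)$ and
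$\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{definition}
Let $v,p,\theta,R$ be smooth on $[0,1]\times\T$, where $R$ takes values in the
symmetric $2\times2$ matrices and $v=\nabla^\perp\psi$ for a smooth periodic stream
function $\psi$. They form a solution of the \emph{Boussinesq--Reynolds system} if
\begin{equation}\label{e:BR}
\begin{cases}
\partial_tv+\dv(v\otimes v+R)+\nabla p=\theta e_2,\\
\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0,\qquad\theta(0,\cdot)=\theta^0,\\
\int_{\T}(|v|^2+\tr R)\,dx=e(t).
\end{cases}
\end{equation}
\end{definition}

Note that $R$ is not trace-free, and that the energy is part of the system.

Let $D=(\partial_t,\partial_1,\partial_2)$ be the space-time gradient. We denote by
$\|f\|_0$ the supremum of $|f|$ over space and time, and we set
$\|f\|_1=\|f\|_0+\|Df\|_0$. Matrices carry the operator norm. For a small number
$\kappa\in(0,\frac14]$, define
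\begin{equation}\label{e:param}
\delta_0=\kappa,\qquad\delta_{q+1}=\kappa^3\delta_q^{3/2},\qquad
\lambda_q=\kappa^{-8}\delta_q^{-5}.
\end{equation}
In particular $\delta_{q+1}\le\kappa\delta_q$ and $\lambda_{q+1}\ge2\lambda_q$.

\begin{proposition}\label{p:iter}
There are constants $M,C,\kappa$ and solutions $(v_q,p_q,\theta_q,R_q)$ of
\eqref{e:BR}, with stream functions $\psi_q$, such that for all $q\ge0$
\begin{align}
\|\psi_q\|_1&\le M-2^{-q},&\|Dv_q\|_0&\le\delta_q^{-3},\label{e:indv}\\
\|R_q-\delta_q\Id\|_0&\le\tfrac14\delta_q,&\|DR_q\|_0&\le\delta_q^{-5/2},\label{e:indR}
\end{align}
and
\begin{equation}\label{e:incr}
\begin{aligned}
\|v_{q+1}-v_q\|_0+\lambda_q^{-1}\|D(v_{q+1}-v_q)\|_0&\le C\delta_q^{1/2},\\
\|p_{q+1}-p_q\|_0+\lambda_q^{-1}\|D(p_{q+1}-p_q)\|_0&\le C\delta_q.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
In this proof constants may depend on $\kappa$. By \eqref{e:incr} and \eqref{e:indR},
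$v_q\to v$, $p_q\to p$ and $R_q\to0$ uniformly. Let $(f_q,\alpha)$ be either
$(v_{q+1}-v_q,\frac1{10})$ or $(p_{q+1}-p_q,\frac15)$. Since $\delta_q$ is a fixed
multiple of $\lambda_q^{-1/5}$, for space-time points $z,z'$ at distance $r$ we get
\[
\sum_q|f_q(z)-f_q(z')|\le C\sum_{\lambda_qr\le1}\lambda_q^{1-\alpha}r
+C\sum_{\lambda_qr>1}\lambda_q^{-\alpha}\le Cr^\alpha ,
\]
where we used $\lambda_{q+1}\ge2\lambda_q$. Hence $v\in C^{\frac1{10}}$,
$p\in C^{\frac15}$, and the $v_q$ are bounded in $C^{\frac1{10}}$.

By Proposition \ref{p:schauder}, the $\theta_q$ are bounded in
$C_t^{1,\frac1{20}}C_x^{2,\frac1{10}}$. Along a subsequence, $\theta_q$,
$\partial_t\theta_q$, $\nabla\theta_q$ and $\nabla^2\theta_q$ converge uniformly, and
the limit $\theta$ belongs to the same space. Letting $q\to\infty$ in \eqref{e:BR}
gives \eqref{e:B}, the initial condition and \eqref{e:kinetic}. The temperature
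equation holds pointwise. We multiply it by $\theta$ and use
$\int_{\T}v\cdot\nabla(\theta^2)\,dx=0$ to obtain \eqref{e:thermal}.
\end{proof}

\subsection{Outline of the proof of Proposition \ref{p:iter}}
Section \ref{s:prelim} contains a few identities and the estimate for the
temperature. Section \ref{s:constr} defines the next iterate and verifies
\eqref{e:BR}. The perturbation is estimated in Section \ref{s:pert} and the new stress
in Section \ref{s:stress}. In Section \ref{s:close} we start the induction and fix
$M$ and $\kappa$.

\section{Some preliminaries}\label{s:prelim}

\subsection{Stationary flows in 2D}
The next identity is the reason why shear waves of equal wave number add up to a
stationary Euler flow.

\begin{lemma}\label{l:pair}
If $k,k'\in\R^2$ are unit vectors and $m=k+k'\ne0$, then
\[
-\frac12\big(k^\perp\otimes k'^\perp+k'^\perp\otimes k^\perp\big)
=\frac{m\otimes m}{|m|^2}-\frac{|m|^2}4\Id .
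\]
\end{lemma}

\begin{proof}
After a rotation, $k=(c,s)$ and $k'=(c,-s)$. Both sides then equal
$\mathrm{diag}(s^2,-c^2)$.
\end{proof}

\subsection{Geometric lemma}
Consider the eight regular hexagons
\[
\Lambda^j=\Big\{(\cos\omega,\sin\omega):\ \omega\in\frac{\pi j}{24}+\frac\pi3\Z\Big\},
\qquad j=0,\dots,7 .
\]
They are pairwise disjoint, and $-\Lambda^j=\Lambda^j$. For a unit vector $k$ and a
symmetric matrix $S$ put
\[
\gamma_k(S)=\tfrac12\,k^\perp\cdot Sk^\perp-\tfrac16\,k\cdot Sk .
\]

\begin{lemma}\label{l:geom}
For every $j$ we have $S=\sum_{k\in\Lambda^j}\gamma_k(S)\,k^\perp\otimes k^\perp$. If
the eigenvalues of $S$ lie in $[\frac\delta2,\frac{3\delta}2]$, then
$0\le\gamma_k(S)\le\delta$.
\end{lemma}

\begin{proof}
The three matrices $\xi^\perp\otimes\xi^\perp$ with $\pm\xi\in\Lambda^j$ form a basis
of the symmetric matrices. For $S=\xi^\perp\otimes\xi^\perp$ we find
$\gamma_{\pm\xi}(S)=\frac12$, and
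$\gamma_k(S)=\frac12\cdot\frac14-\frac16\cdot\frac34=0$ at the other four vertices.
The identity follows by linearity. The bounds are immediate from the definition.
\end{proof}

\subsection{Anti-divergence operators}
For a scalar function $f$, the matrix
\[
\mathcal Lf=\begin{pmatrix}-2\partial_1\partial_2f&(\partial_1^2-\partial_2^2)f\\
(\partial_1^2-\partial_2^2)f&2\partial_1\partial_2f\end{pmatrix}
\]
is symmetric and trace-free. Differentiating, we find
\begin{equation}\label{e:L}
\dv\mathcal Lf=\nabla^\perp\Delta f,\qquad\dv\nabla^2f=\nabla\Delta f .
\end{equation}
These two identities will handle the velocity. For the buoyancy, integration in one
variable is enough.

\begin{lemma}\label{l:R}
Let $f$ be smooth on $[0,1]\times\T$ with $\int_{\T}f\,dx=0$ for all $t$. There is a
smooth periodic symmetric matrix field $\mathcal Rf$ such that
\[
\dv\mathcal Rf=fe_2,\quad\int_{\T}\tr\mathcal Rf\,dx=0,\quad
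\|\mathcal Rf\|_0\le C\|f\|_0,\quad\|D\mathcal Rf\|_0\le C\|Df\|_0 ,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\langle g\rangle_j$ be the average of $g$ in $x_j$, and let
$J_jg(t,x)=\frac1{2\pi}\int_0^{2\pi}s\,g(t,x+se_j)\,ds$. Both operations commute with
$D$ and are bounded for $\|\cdot\|_0$. An integration by parts gives
$\partial_jJ_jg=g-\langle g\rangle_j$, and
$\int_{\T}J_jg\,dx=\pi\int_{\T}g\,dx$. So we may take
\[
\mathcal Rf=\begin{pmatrix}0&J_1\langle f\rangle_2\\
J_1\langle f\rangle_2&J_2f\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Transport-diffusion equation}
Given a smooth periodic $\psi$, let $\Theta[\psi]$ be the smooth solution of
\[
\partial_t\theta+\nabla^\perp\psi\cdot\nabla\theta-\Delta\theta=0,\qquad
\theta(0,\cdot)=\theta^0 .
\]
Its spatial mean is constant in time, hence zero.

\begin{lemma}\label{l:temp}
If $\|\psi\|_1\le M$ and $\|\tilde\psi\|_1\le M$, then, with $C=C(M,\theta^0)$,
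\[
\|D\Theta[\psi]\|_0\le C,\qquad
\|\Theta[\tilde\psi]-\Theta[\psi]\|_0\le C\|\tilde\psi-\psi\|_0 .
\]
\end{lemma}

\begin{proof}
Suppose that a smooth periodic $\zeta$, scalar or vector valued, satisfies
$(\partial_t-\Delta)\zeta=\dv F$ with $|F|\le2M|\zeta|+b$ for a constant $b\ge0$. We
claim that
\begin{equation}\label{e:duhamel}
\|\zeta\|_0\le C(M)\big(\|\zeta(0,\cdot)\|_{L^\infty}+b\big).
\end{equation}
Indeed, the gradient of the heat kernel at time $s$ has $L^1$ norm at most
$Cs^{-1/2}$. For $\mu>0$, Duhamel's formula therefore shows that
$Z=\|e^{-\mu t}\zeta\|_0$ obeys
\[
Z\le\|\zeta(0,\cdot)\|_{L^\infty}+C(2MZ+b)\int_0^\infty s^{-1/2}e^{-\mu s}ds .
\]
The integral equals $(\pi/\mu)^{1/2}$, so \eqref{e:duhamel} follows by taking
$\mu=\mu(M)$ large.

Write $\theta=\Theta[\psi]$ and note that
$\nabla^\perp f\cdot\nabla g=\dv(g\nabla^\perp f)=-\dv(f\nabla^\perp g)$. For each
$\partial\in\{\partial_t,\partial_1,\partial_2\}$ this gives
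\[
(\partial_t-\Delta)\partial\theta
=\dv\big(\partial\psi\,\nabla^\perp\theta-\partial\theta\,\nabla^\perp\psi\big).
\]
At $t=0$ we have
$D\theta=(\Delta\theta^0-\nabla^\perp\psi\cdot\nabla\theta^0,\nabla\theta^0)$, which is
bounded by $C(M,\theta^0)$. Thus \eqref{e:duhamel} with $\zeta=D\theta$ and $b=0$
proves the first bound. Likewise, $\zeta=\Theta[\tilde\psi]-\theta$ vanishes at $t=0$
and solves
\[
(\partial_t-\Delta)\zeta
=\dv\big((\tilde\psi-\psi)\nabla^\perp\theta-\zeta\,\nabla^\perp\tilde\psi\big).
\]
The second bound is \eqref{e:duhamel} with
$b=\|\tilde\psi-\psi\|_0\|\nabla\theta\|_0$.
\end{proof}

\section{Construction of $(v_{q+1},p_{q+1},\theta_{q+1},R_{q+1})$}\label{s:constr}

Assume that the $q$-th iterate is given and satisfies
\eqref{e:indv}--\eqref{e:indR}. We drop the index $q$ and write
$v,\psi,p,\theta,R,\delta,\lambda$. Functions on $\T$ are viewed as periodic functions
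on $\R^2$. From now on, constants $C$ may depend on $M$ and $\theta^0$, but
\emph{never on $q$ or $\kappa$}.

\subsection{Partition of unity in space and time}
Put $h=\kappa^4\delta$, so that $\lambda=\delta^{-3}h^{-2}$. Choose
$\ell\in[\delta^3h,2\delta^3h]$ such that $2\pi/\ell$ is an even integer. Then
\begin{equation}\label{e:scales}
\delta^{-3}\ell\le2h,\qquad\frac1{\lambda\ell}\le h\le1,\qquad
\frac1\lambda\le\delta^{1/2}h .
\end{equation}

Fix once and for all a real $\chi\in C_c^\infty((-1,1)^3)$ with
$\sum_{n\in\Z^3}\chi^2(\cdot-n)=1$. For $z=(t,x)$ let $\chi_n(z)=\chi(z/\ell-n)$. Each
point lies in the supports of at most eight $\chi_n$. If $n\ne n'$ are congruent
modulo $2\Z^3$, then $\chi_n\chi_{n'}=0$. Assign the eight hexagons bijectively to the
eight classes of $\Z^3/2\Z^3$, and let $\Lambda_n$ be the hexagon of the class of $n$.

Let $z_n=(t_n,x_n)$ be the point of $[0,1]\times\R^2$ nearest to $\ell n$. We freeze
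the coefficients there:
\[
V_n=v(z_n),\qquad S_n=R(z_n)-\delta_{q+1}\Id .
\]
By \eqref{e:indv}, $|V_n|\le M$. By \eqref{e:indR} and $\delta_{q+1}\le\delta/4$, the
eigenvalues of $S_n$ lie in $[\frac\delta2,\frac{3\delta}2]$. Hence
$0\le\gamma_k(S_n)\le\delta$.

\subsection{The new velocity and the new temperature}
For $n\in\Z^3$ and $k\in\Lambda_n$ define, on $[0,1]\times\R^2$,
\begin{equation}\label{e:waves}
u_{nk}=\gamma_k(S_n)^{1/2}\,\chi_n\,e^{i\lambda k\cdot(x-x_n-tV_n)},\qquad
\Phi_n=-\lambda^{-3}\sum_{k\in\Lambda_n}u_{nk},\qquad
w_n=\nabla^\perp\Delta\Phi_n .
\end{equation}
With $w=\sum_nw_n$, set
\[
\psi_{q+1}=\psi+\sum_n\Delta\Phi_n,\qquad v_{q+1}=\nabla^\perp\psi_{q+1}=v+w,\qquad
\theta_{q+1}=\Theta[\psi_{q+1}] .
\]
All sums over $n$ in this paper are locally finite. They are real, because
$u_{n,-k}=\overline{u_{nk}}$. They are also periodic. Indeed, translating $x$ by
$2\pi e_j$ amounts to shifting $n$ by $(2\pi/\ell)(0,e_j)\in2\Z^3$, which leaves
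$\Lambda_n$, $V_n$ and $S_n$ unchanged. In particular $\lambda k$ need not be a
lattice vector.

The principal part of $w$ will be $w_o=\sum_{n,k}ik^\perp u_{nk}$. Consider a term
$u_{nk}u_{n'k'}$ of $w_o\otimes w_o$ with $k+k'=0$. Then $\Lambda_n=\Lambda_{n'}$, so
the term vanishes unless $n=n'$. We sum these terms by Lemma \ref{l:geom}. We
symmetrize the others and apply Lemma \ref{l:pair}. The result is
\begin{equation}\label{e:wowo}
w_o\otimes w_o=\sum_n\chi_n^2S_n
+\sum\nolimits'\Big(\frac{m\otimes m}{|m|^2}-\frac{|m|^2}4\Id\Big)u_{nk}u_{n'k'} .
\end{equation}
Here $\sum'$ runs over the ordered pairs $(n,k),(n',k')$ with $m:=k+k'\ne0$. The
vector $m$ ranges over a fixed finite subset of $\R^2\setminus\{0\}$.

\subsection{The new pressure and the new Reynolds stress}
Guided by \eqref{e:wowo}, we introduce two scalar potentials, which play the role of
Airy stress functions:
\[
A=-\frac1{\lambda^2}\sum\nolimits'\frac{u_{nk}u_{n'k'}}{|m|^2},\qquad
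B=-\frac1{4\lambda^2}\sum\nolimits'u_{nk}u_{n'k'} .
\]
Define the symmetric matrix fields
\begin{align*}
T_{\rm lin}&=\sum_n\big(V_n\otimes w_n+w_n\otimes V_n
-\mathcal L(\partial_t+V_n\cdot\nabla)\Phi_n\big),\\
T_{\rm osc}&=\nabla^2A-(\Delta B)\Id,\\
T_{\rm temp}&=\mathcal R(\theta_{q+1}-\theta),
\end{align*}
and put
\begin{equation}\label{e:new}
\begin{aligned}
p_{q+1}&=p-\Delta(A-B),\\
R_{q+1}&=R+v\otimes v-v_{q+1}\otimes v_{q+1}+T_{\rm lin}+T_{\rm osc}+T_{\rm temp}.
\end{aligned}
\end{equation}

Let us verify \eqref{e:BR}. Since $V_n$ is constant and $\dv w_n=0$, we have
$\dv(V_n\otimes w_n+w_n\otimes V_n)=V_n\cdot\nabla w_n$. Hence \eqref{e:L} and
Lemma \ref{l:R} yield
\[
\dv T_{\rm lin}=-\partial_tw,\qquad\dv T_{\rm osc}=\nabla\Delta(A-B),\qquad
\dv T_{\rm temp}=(\theta_{q+1}-\theta)e_2 .
\]
This gives the first equation of \eqref{e:BR} for the new iterate. The second holds by
definition. Finally,
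\[
\tr T_{\rm lin}=2\nabla^\perp\cdot\sum_nV_n\Delta\Phi_n
\qquad\text{and}\qquad\tr T_{\rm osc}=\Delta(A-2B)
\]
are spatial derivatives of periodic functions, and $\tr T_{\rm temp}$ has mean zero by
Lemma \ref{l:R}. Taking the trace in \eqref{e:new}, we obtain
\[
\int_{\T}(|v_{q+1}|^2+\tr R_{q+1})\,dx=\int_{\T}(|v|^2+\tr R)\,dx=e(t).
\]

\section{Estimate on the perturbation}\label{s:pert}

\subsection{An elementary inequality}
To estimate a function and its gradient together, we write
\[
f=\mathcal O(\sigma)\qquad\text{if}\qquad|f|+\lambda^{-1}|Df|\le C\sigma .
\]
By the product rule, $\mathcal O(\sigma)\mathcal O(\sigma')=\mathcal O(\sigma\sigma')$.
In each of our sums, the number of terms whose support contains a given point is
bounded by an absolute constant. The sums may thus be estimated term by term.

Call $u=fe^{i\lambda\varphi}$ a \emph{wave of size $\sigma$ and direction $\xi$} if
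$\varphi$ is a real affine function of $(t,x)$ with $\nabla\varphi=\xi$ and
$|D\varphi|\le C$, and if $|D^jf|\le C\sigma\ell^{-j}$ for $0\le j\le4$.

\begin{lemma}\label{l:wave}
Such a wave satisfies $u=\mathcal O(\sigma)$ and, for spatial multi-indices with
$|\beta|\le3$,
\[
\lambda^{-|\beta|}\partial^\beta u=(i\xi)^\beta u+\mathcal O(\sigma h).
\]
\end{lemma}

\begin{proof}
For $|\beta'|\le3$ we have
$\lambda^{-|\beta'|}(\partial^{\beta'}f)e^{i\lambda\varphi}
=\mathcal O(\sigma h^{|\beta'|})$, because $(\lambda\ell)^{-1}\le h\le1$. The case
$\beta'=0$ is the first claim. By the Leibniz rule,
$\lambda^{-|\beta|}\partial^\beta u-(i\xi)^\beta u$ is a combination of such terms
with $\beta'\ne0$ and with bounded constant coefficients.
\end{proof}

We use the lemma for three kinds of waves:
\begin{enumerate}
\item[(a)] $u_{nk}$, of size $\delta^{1/2}$ and direction $k$;
\item[(b)] $u_{nk}u_{n'k'}$, of size $\delta$ and direction $k+k'$;
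\item[(c)] $\lambda^{-1}(\partial_t+V_n\cdot\nabla)u_{nk}$, of size $\delta^{1/2}h$
and direction $k$.
\end{enumerate}
In (c), the operator $\partial_t+V_n\cdot\nabla$ annihilates the phase in
\eqref{e:waves}. It acts only on $\chi_n$, which produces the factor
$(\lambda\ell)^{-1}\le h$.

\subsection{Estimate on the velocity and the pressure}
Lemma \ref{l:wave} applied to (a) and (b) gives
\begin{gather}
\psi_{q+1}-\psi=\mathcal O(\delta^{1/2}\lambda^{-1}),\qquad
w_n,\ w,\ w_o=\mathcal O(\delta^{1/2}),\qquad
w-w_o=\mathcal O(\delta^{1/2}h),\label{e:w}\\
p_{q+1}-p=\mathcal O(\delta).\label{e:p}
\end{gather}
In particular $\|\psi_{q+1}-\psi\|_1\le C\delta^{1/2}\le C\kappa^{(q+1)/2}$. We take
$\kappa$ so small that this is at most $2^{-q-1}$ for every $q\ge0$. Then
\begin{equation}\label{e:psi}
\|\psi_{q+1}\|_1\le M-2^{-q-1}.
\end{equation}

\subsection{Estimate on the temperature}
By \eqref{e:indv} and \eqref{e:psi}, Lemma \ref{l:temp} applies to $\psi$ and
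$\psi_{q+1}$. It gives $\|\theta_{q+1}-\theta\|_0\le C\lambda^{-1}$ and
$\|D\theta_{q+1}\|_0+\|D\theta\|_0\le C$. In other words,
\begin{equation}\label{e:theta}
\theta_{q+1}-\theta=\mathcal O(\lambda^{-1}).
\end{equation}

\section{Estimate on the Reynolds stress}\label{s:stress}

\begin{proposition}\label{p:stress}
The new stress satisfies $R_{q+1}-\delta_{q+1}\Id=\mathcal O(\delta^{1/2}h)$.
\end{proposition}

\begin{proof}
By \eqref{e:new} and $\sum_n\chi_n^2=1$,
\begin{align*}
R_{q+1}-\delta_{q+1}\Id
={}&\underbrace{\sum_n\chi_n^2\big(R-R(z_n)\big)}_{E_1}
+\underbrace{T_{\rm lin}-v\otimes w-w\otimes v}_{E_2}\\
&+\underbrace{\sum_n\chi_n^2S_n+T_{\rm osc}-w_o\otimes w_o}_{E_3}
+\underbrace{w_o\otimes w_o-w\otimes w}_{E_4}+T_{\rm temp}.
\end{align*}
A point of $[0,1]\times\R^2$ in the support of $\chi_n$ is within distance $2\ell$ of
$z_n$. Also $\lambda^{-1}\le\ell$. So the gradient bounds in
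\eqref{e:indv}--\eqref{e:indR} and the first inequality in \eqref{e:scales} imply
\begin{equation}\label{e:freeze}
v-V_n=\mathcal O(h),\qquad R-R(z_n)=\mathcal O(\delta^{1/2}h)
\qquad\text{on the support of }\chi_n .
\end{equation}

\noindent{\bf Estimate on $E_1$.} Since $\chi_n=\mathcal O(1)$, \eqref{e:freeze} gives
$E_1=\mathcal O(\delta^{1/2}h)$.

\smallskip
\noindent{\bf Estimate on $E_2$.} We have
\[
E_2=\sum_n\big((V_n-v)\otimes w_n+w_n\otimes(V_n-v)\big)
+\sum_{n,k}\lambda^{-2}\mathcal L\big(\lambda^{-1}(\partial_t+V_n\cdot\nabla)u_{nk}\big).
\]
The first sum is $\mathcal O(\delta^{1/2}h)$ by \eqref{e:freeze} and \eqref{e:w}. So is
the second, by Lemma \ref{l:wave} applied to (c) with $|\beta|=2$.

\smallskip
\noindent{\bf Estimate on $E_3$.} Lemma \ref{l:wave} applied to (b) gives
\[
T_{\rm osc}=\sum\nolimits'\Big(\frac{m\otimes m}{|m|^2}-\frac{|m|^2}4\Id\Big)
u_{nk}u_{n'k'}+\mathcal O(\delta h).
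\]
Comparing with \eqref{e:wowo}, we find $E_3=\mathcal O(\delta h)$.

\smallskip
\noindent{\bf Estimate on $E_4$.} By \eqref{e:w},
$E_4=(w_o-w)\otimes w_o+w\otimes(w_o-w)=\mathcal O(\delta h)$.

\smallskip
\noindent{\bf Estimate on $T_{\rm temp}$.} Lemma \ref{l:R} and \eqref{e:theta} give
$T_{\rm temp}=\mathcal O(\lambda^{-1})$, and $\lambda^{-1}\le\delta^{1/2}h$ by
\eqref{e:scales}.

\smallskip
Since $\delta\le1$, all five terms are $\mathcal O(\delta^{1/2}h)$.
\end{proof}

\section{Proof of Proposition \ref{p:iter}}\label{s:close}

\begin{proof}
{\bf Step 1: Choice of $(v_0,p_0,\theta_0,R_0)$ and of $M$.}
Assume $16\pi^2\kappa\le\min e$, and let
\[
g(t)=\Big(\frac{e(t)}{2\pi^2}-4\kappa\Big)^{1/2},\qquad N=\lceil\kappa^{-2}\rceil .
\]
Then $g$, $g'$ and $g''$ are bounded in terms of $e$ alone. Let $\theta_0(t,x_2)$ solve
the heat equation with datum $\theta^0$, and set
\[
\psi_0=\frac{g(t)\cos Nx_2}N,\qquad p_0=\int_0^{x_2}\theta_0(t,s)\,ds,\qquad
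R_0=\kappa\,\Id+\frac{g'(t)\cos Nx_2}N\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The pressure is periodic because $\theta_0$ has mean zero. The velocity is
$v_0=(g(t)\sin Nx_2,0)$, and
\begin{gather*}
\partial_tv_0+\dv R_0=0,\qquad\dv(v_0\otimes v_0)=0,\qquad\nabla p_0=\theta_0e_2,
\qquad v_0\cdot\nabla\theta_0=0,\\
\int_{\T}(|v_0|^2+\tr R_0)\,dx=2\pi^2g^2+8\pi^2\kappa=e .
\end{gather*}
Thus \eqref{e:BR} holds. For a constant $K$ depending only on $e$,
\[
\|\psi_0\|_1\le K,\qquad\|Dv_0\|_0\le K\kappa^{-2},\qquad
\|R_0-\kappa\,\Id\|_0\le K\kappa^2,\qquad\|DR_0\|_0\le K .
\]
We fix $M=K+1$. Since $\delta_0=\kappa$, the bounds \eqref{e:indv}--\eqref{e:indR}
hold for $q=0$ once $\kappa$ is small.

\smallskip
{\bf Step 2: The inductive step and the choice of $\kappa$.}
Given the $q$-th iterate, take the next one from Section \ref{s:constr}. The estimates
\eqref{e:incr} are contained in \eqref{e:w} and \eqref{e:p}, and the bound on
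$\psi_{q+1}$ is \eqref{e:psi}. By \eqref{e:param} and $h=\kappa^4\delta_q$,
\[
\delta_q^{1/2}h=\kappa\,\delta_{q+1},\qquad
\delta_q^{1/2}\lambda_q=\kappa\,\delta_{q+1}^{-3}.
\]
Therefore \eqref{e:w}, Proposition \ref{p:stress} and $\delta_{q+1}\le\kappa\delta_q$
give
\begin{align*}
\|Dv_{q+1}\|_0&\le\delta_q^{-3}+C\delta_q^{1/2}\lambda_q\le C\kappa\,\delta_{q+1}^{-3},\\
\|R_{q+1}-\delta_{q+1}\Id\|_0&\le C\kappa\,\delta_{q+1},\\
\|DR_{q+1}\|_0&\le C\kappa\,\delta_{q+1}\lambda_q
\le C\kappa\,\delta_{q+1}^{1/2}\delta_q^{1/2}\lambda_q
\le C\kappa\,\delta_{q+1}^{-5/2}.
\end{align*}
Here $C$ depends only on $M$ and $\theta^0$. We fix $\kappa$ so that
$C\kappa\le\frac14$ and the earlier smallness conditions hold; none of them depends on
$q$. Then \eqref{e:indv}--\eqref{e:indR} hold for $q+1$, which closes the induction.
\end{proof}

\appendix

\section{Schauder estimate}\label{s:app}

The following is \cite[Chapter IV, Theorem 5.1]{LSU}, applied to periodic data on
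$\R^2$. The solution is periodic by uniqueness. We use it only to define
$\Theta[\psi]$ and, in the proof of Theorem \ref{t:main}, to obtain the final
regularity of $\theta$.

\begin{proposition}\label{p:schauder}
Let $v\in C^\infty([0,1]\times\T;\R^2)$ and $\theta^0\in C^\infty(\T)$. The problem
\[
\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0,\qquad\theta(0,\cdot)=\theta^0
\]
has a unique solution $\theta\in C^\infty([0,1]\times\T)$. For $0<\alpha<1$, its norm
in $C_t^{1,\alpha/2}C_x^{2,\alpha}$ is at most $C\|\theta^0\|_{C^{2,\alpha}}$, where $C$
depends only on $\alpha$ and on an upper bound for $\|v\|_{C^\alpha([0,1]\times\T)}$.
\end{proposition}

\end{document}
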